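# Hermitian harmonic maps from open manifolds: existence in every homotopy class and a Runge–Arakelyan theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grunau and Kühnel deformed a map $h$ from a complete noncompact Hermitian manifold into a complete nonpositively curved manifold to a Hermitian harmonic map. They assumed that the holomorphic Laplacian is invertible between weighted spaces and that the tension field of $h$ decays. We show that existence requires neither assumption, nor completeness of the domain. A barrier for the tension is needed only near the set on which the solution must stay close to $h$. Elsewhere any prescribed closeness can be achieved off a set of arbitrarily small volume. Consequences include a Runge theorem for harmonic maps and the existence of a harmonic metric on every flat bundle over an open manifold.

## 1. Introduction

Throughout, $(M,g)$ is a smooth, connected, **noncompact** Riemannian manifold without boundary, of real dimension $m\ge2$. It need not be complete. The target $N$ is complete, of dimension $n$, and has nonpositive sectional curvature. Fix any smooth vector field $V$ on $M$ and put
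$$L=\Delta+V,\qquad \tau(u)=\operatorname{tr}\nabla du+du(V).$$
In target coordinates, $\tau(u)=Lu+\Gamma(u)(\nabla u,\nabla u)$. We call $u$ *harmonic* if $\tau(u)=0$.

For $V=0$ this is the usual notion. On a Hermitian manifold the holomorphic Laplacian $4\gamma^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta}$ has the form $L$. Then $\tau=4\sigma$ in the notation of [GK], and we obtain the Hermitian harmonic maps of Jost and Yau [JY]. Affine harmonic maps are included as well; an extension of [GK] to them was proposed in [JS].

For homotopic maps, $\rho(u,h)(x)$ denotes the length of the geodesic from $h(x)$ to $u(x)$ in the class determined by the homotopy.

### Known results

Extending work of Jost–Yau [JY] and Ni [Ni], Grunau and Kühnel proved the following. Let $C^0_\mu$ be the space of continuous functions that are $O((1+\operatorname{dist}(\cdot,x_0))^{-\mu})$.

**Theorem** [GK, Theorem 1]. *Let $M$ be complete and Hermitian, and let $\mu,\mu'>0$. Suppose that $-Lw=f$ has exactly one solution $w\in C^0_{\mu'}$ for each $f\in C^0_\mu$. If $|\tau(h)|\in C^0_\mu$, then $h$ is homotopic to a unique Hermitian harmonic map $u$ with $\rho(u,h)\in C^0_{\mu'}$.*

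The proof rests on a global barrier, that is, a function $W>0$ with $-LW\ge|\tau(h)|$ on all of $M$. For $V=0$, related integrability conditions on $\tau(h)$ appear in [LT, DW, CL]. Chen, Jost and Qiu [CJQ] extended the existence theory to general $V$.

Other existence theorems for $V=0$ assume finite energy [SY1] or coarse conditions on $h$. Theorems of the second kind are due to Markovic [Mar] and Benoist–Hulin [BeH]. Recently Riestenberg and Smillie [RS] treated "stable" coarse Lipschitz maps on complete manifolds with Ricci curvature bounded below. Harmonic metrics on flat bundles over noncompact manifolds have been constructed under conditions on the ends together with stability; see [Si, WZ] and the references there. All these theorems impose global hypotheses on $M$ or on $h$.

For $N=\mathbb R$, Runge approximation is due to Lax [La] and Malgrange [Mal]. For approximation by harmonic functions on closed sets, see [BB, Ga].

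### New results

A *hole* of a closed set $F\subset M$ is a relatively compact component of $M\setminus F$. A closed set $E$ is an *Arakelyan set* if it has no holes and, for every compact $K$, the union of the holes of $E\cup K$ is relatively compact. Examples are $\emptyset$, $M$, and every closed set with compact boundary and no holes.

**Theorem 1.** *Let $h:M\to N$ be smooth, let $E\subset M$ be an Arakelyan set, and let $W:M\to(0,\infty)$ be continuous. Suppose that on some neighbourhood of $E$ the function $W$ is $C^2$ and*
$$-LW\ge|\tau(h)|.$$
*Then for every $\varepsilon>0$ there are a smooth harmonic map $u:M\to N$ homotopic to $h$ and a closed set $E'\supset E$ such that*
$$\rho(u,h)\le(1+\varepsilon)W\ \text{ on }E',\qquad \operatorname{vol}(M\setminus E')<\varepsilon .$$
*The same holds for sections of any flat bundle over $M$ whose fibre is a Hadamard manifold $X$ and whose holonomy lies in $\operatorname{Isom}X$.*

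The Grunau–Kühnel theorem follows from the case $E=M$. Indeed, their assumption gives $W\in C^0_{\mu'}$ with $-LW=|\tau(h)|+f$, where $f\in C^0_\mu$ is smooth and positive. Positivity of $W$ and uniqueness of $u$ follow from the maximum principle.

To my knowledge the case $E\ne M$ is new, as are the following consequences, even for $V=0$.

**Corollary 2.**

1. *Every continuous map $M\to N$ is homotopic to a harmonic map. In particular, on every connected noncompact Hermitian manifold, every homotopy class of maps to $N$ contains a Hermitian harmonic map.*
2. *If a smooth map $h:M\to N$ is harmonic near an Arakelyan set $E$, for instance a compact set without holes, then $h$ is a uniform limit on $E$ of harmonic maps $M\to N$ homotopic to $h$.*
3. *Let $K$ be a compact connected smooth domain. Let $E$ be the closure of a union of components of $M\setminus K$ that omits at least one component with noncompact closure. If a barrier $W$ for $h$ exists near $E$, then there is a harmonic $u$ homotopic to $h$ with $\rho(u,h)\le2W$ on $E$. Nothing is required on the other ends.*
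4. *Every representation $\pi_1M\to\operatorname{Isom}X$ admits an equivariant harmonic map $\widetilde M\to X$. In particular, every flat vector bundle over $M$, semisimple or not, has a harmonic metric.*

For (1) and (4), take $E=\emptyset$ and any smooth representative or section. For (2), take $W$ to be a small constant. Part (3) is a special case of the theorem.

**Remarks.**

(a) On $\mathbb C\times T$, with $T$ a flat complex torus, positive supersolutions are constant. A global barrier therefore exists only if $h$ is already harmonic. Theorem 1 applies to every $h$.

(b) In [GK, §2.4] the identity of the Poincaré ball is shown to violate the decay hypothesis. Theorem 1 gives Hermitian harmonic maps that approach the identity at any prescribed rate off a set of arbitrarily small volume.

(c) Holes cannot be allowed, and one cannot always take $E'=M$. Let $h:\mathbb C^k\to\mathbb R$ equal $1$ near the origin and $0$ near the unit sphere. No harmonic function is within $1/3$ of $h$ both at the origin and on the sphere.

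(d) Noncompactness is necessary. On a flat torus with $V=\partial_x$, the class of the projection $x$ to $S^1$ has no harmonic representative, because $Lf=-1$ has no solution.

(e) We do not control $u$ on $M\setminus E'$. Thus the finite energy and bounded distance conclusions of [SY1, Mar, BeH, RS] are not contained in Theorem 1.

The main step shows that tension can be swept into any prescribed open set.

**Proposition 3.** *Let $A\Subset M$ be a connected open set with smooth boundary, let $Z\subset A$ be open and nonempty, and let $v$ be a smooth map on $M$. For every $\varepsilon>0$ there is a smooth map $v'$, equal to $v$ outside a compact subset of $A$, with*
$$\int_{A\setminus Z}|\tau(v')|<\varepsilon .$$

We concentrate the tension in thin corridors leading to $Z$, on which the relevant component of the equation is exactly linear. There we apply the duality argument of Lax and Malgrange. The resulting map may be very large in the corridors. This does no harm, because in nonpositive curvature the distance to an exact solution is controlled by the tension alone.

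## 2. Preliminaries

From now on, "map" means a section of a fixed flat bundle with Hadamard fibre $X$, and $\rho$ is the distance in the fibres. This convention applies to Proposition 3. Over a simply connected set a section is a map to $X$. For maps to $N$, take $X=\widetilde N$ with holonomy $h_*$. Every section then projects to a map homotopic to $h$, and $\rho$ is the homotopy distance.

To *glue* $u$ to $v$ with a cutoff function $\chi$ means to form $\exp_v(\chi\exp_v^{-1}u)$.

The material of this section is standard; compare [JY, Ni, GK]. We include proofs to cover general $V$ and flat bundles.

The distance is convex on $X\times X$. The Hessian of its square at $(a,b)$ is at least $2|a-Tb|^2$, where $T$ is parallel transport along the connecting geodesic [SY2]. For $\rho=\rho(u,v)$ this gives
$$L\rho\ge-|\tau(u)|-|\tau(v)|\quad\text{where }\rho>0,\tag{1}$$
$$L\rho^2\ge|du|^2-2|dv|^2-2\rho\,(|\tau(u)|+|\tau(v)|).\tag{2}$$
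On compact subsets of $M$, Bochner's formula gives
$$L|du|^2\ge2\langle\nabla\tau(u),du\rangle-C|du|^2,\tag{3}$$
where $C$ depends only on $g$ and $V$.

By (1), the following *comparison principle* holds on any open $\Omega\Subset M$. If $P\ge0$ and $-LP\ge|\tau(u)|+|\tau(v)|$ in $\Omega$, and $\rho\le P$ on $\partial\Omega$, then $\rho\le P$ in $\Omega$.

**Lemma 4.** *For $x$ in a fixed compact set, small $r$, any $y\in X$ and any $u$ harmonic on $B_r(x)$,*
$$|du|(x)\le Cr^{-1}\sup_{B_r(x)}\rho(u,y).$$
*Hence locally bounded sequences of harmonic maps have subsequences converging in $C^\infty_{\rm loc}$.*

*Proof.* By (2), $|du|^2\le L\rho(u,y)^2$. Integration against a cutoff gives $\int_{B_{r/2}}|du|^2\le Cr^{m-2}\sup\rho(u,y)^2$. Now apply the local maximum principle [GT, Theorem 9.20] to (3). Higher derivative bounds follow from the equation. ∎

**Lemma 5.** *Let $\Omega\Subset M$ have smooth boundary and let $v$ be smooth on $\overline\Omega$. There is a harmonic map $u$, smooth on $\overline\Omega$, with $u=v$ on $\partial\Omega$.*

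*Proof.* For $s\in[0,1]$ consider
$$\tau(u)=s\,T\tau(v),\qquad u|_{\partial\Omega}=v,$$
where $T$ is parallel transport from $v(x)$ to $u(x)$. With $u=\exp_v\xi$ this is a semilinear system $\Delta\xi=Q_s(x,\xi,\nabla\xi)$ with $\xi|_{\partial\Omega}=0$. It is therefore a fixed point equation for a compact map on $C^1$.

Let $-LP=1$ in $\Omega$ and $P|_{\partial\Omega}=0$. Comparison gives $|\xi|=\rho\le CP$. This bounds $\rho$ in $\Omega$ and $|du|$ on $\partial\Omega$. It follows that $|\nabla\tau(u)|\le C(1+|du|)$. By (2) and (3), $L(|du|^2+C'\rho^2)\ge-C''$ for suitable constants. So the solutions are bounded in $C^1$, uniformly in $s$.

For $s=1$ the two tension terms in $L\rho^2$ cancel. Hence $L\rho^2\ge0$, and $\xi=0$ is the only solution. The linearization there is
$$J\xi=\Delta\xi+\nabla_V\xi+\operatorname{tr}R(\xi,dv)dv.$$
It is injective under Dirichlet conditions, since $J\xi=0$ implies $L|\xi|^2\ge0$. The Leray–Schauder degree is thus $\pm1$, and there is a solution for $s=0$. ∎

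**Lemma 6.** *Let $B$ be a closed coordinate ball and let $K_1,K_2\subset M\setminus B$ be disjoint compact sets. There is a constant $C$ with the following property. Let $\Omega\Subset M\setminus B$ have smooth boundary, and let $f\ge0$ be Lipschitz on $\overline\Omega$ and zero off $K_1$. Then the solution of $-LP=f$, $P|_{\partial\Omega}=0$ satisfies*
$$P\le C\sup f\ \text{ in }\Omega,\qquad P\le C\int_\Omega f\ \text{ on }K_2\cap\Omega .$$

*Proof.* Choose $0\le f_0\in C_c^\infty(M\setminus B)$ equal to $1$ near $K_1$. Exhaust $M$ by smooth connected domains $M_i$. Let $G_i$ be the Dirichlet Green function of $M_i\setminus B$ and put $P_i=\int G_i(\cdot,y)f_0(y)\,dy$.

The maximum of $P_i$ is attained on $\operatorname{supp}f_0$. If these maxima were unbounded, $P_i/\max P_i$ would subconverge to a solution of $LP=0$ on $M\setminus B$ with zero values on $\partial B$ and an interior maximum equal to $1$. This is impossible, so $P_i\le C$. The first estimate follows by the maximum principle.

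For $x\in K_2$, the function $G_i(x,\cdot)$ is a positive solution of $L^*G=0$ off $x$. Harnack's inequality gives $\sup_{K_1}G_i(x,\cdot)\le CP_i(x)\le C$. For large $i$, $G_i$ dominates the Green function of $\Omega$. This proves the second estimate. ∎

The last lemma is the argument of Lax and Malgrange.

**Lemma 7.** *Let $O\Subset M$ be a connected open set that meets the open set $Z$. Let $\psi\in C^\infty(O)$ with $L\psi\in L^1(O)$. For each $\varepsilon>0$ there is $\varphi\in C_c^\infty(O)$ with $\int_{O\setminus Z}|L(\psi+\varphi)|<\varepsilon$.*

*Proof.* Suppose that $f\in L^\infty(O)$ vanishes on $O\cap Z$ and annihilates $LC_c^\infty(O)$. Then $L^*f=0$, so $f$ is smooth. By unique continuation [Ar], a solution on a connected set that vanishes on a nonempty open subset is zero. By Hahn–Banach, the restrictions of the functions $L\varphi$ are dense in $L^1(O\setminus Z)$. ∎

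## 3. Proposition 3 implies Theorem 1

**Step 1: it suffices to obtain the estimate on $E$.** Let $p\in M\setminus E$ and use normal coordinates at $p$. For small $\delta$, the function
$$W_p=(1+|\tau(h)(p)|)(2\delta^2-|x|^2)$$
satisfies $0<W_p\le W$ and $-LW_p\ge|\tau(h)|$ near $\overline B_\delta(p)$.

Decompose $M$, up to a null set, into a locally finite family of disjoint relatively compact open sets $Q_1,Q_2,\dots$. By Vitali's theorem, finitely many disjoint closed balls of the above kind, contained in $Q_j\setminus E$, cover $Q_j\setminus E$ up to volume less than $2^{-j}\varepsilon$. Let $E'$ be the union of $E$ and all these balls. It is closed, and $\operatorname{vol}(M\setminus E')<\varepsilon$.

We check that $E'$ is an Arakelyan set. Given a compact $K$, let $K'$ be its union with the finitely many balls that meet it. Removing the other balls from a component of $M\setminus(E\cup K')$ neither disconnects it nor changes whether it is relatively compact. So every hole of $E'\cup K$ lies in a hole of $E\cup K'$. Taking $K=\emptyset$ shows that $E'$ has no holes.

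The set $E$ and the balls have pairwise disjoint neighbourhoods. Hence $W$ and the $W_p$ together define a barrier near $E'$ that is at most $W$.

Rename $E'$ as $E$, and extend the new barrier from a smaller neighbourhood to a positive continuous function $W$ on $M$. It remains to find a harmonic $u$ with $\rho(u,h)\le(1+\varepsilon)W$ on $E$. Let $U_0\supset E$ be an open set on which $-LW\ge|\tau(h)|$.

**Step 2: a solution near $E$.** This is the argument of [Ni, GK]. Solve the Dirichlet problems with data $h$ on a smooth exhaustion of $U_0$. The solutions are within distance $W$ of $h$, so they subconverge by Lemma 4. Glue the limit to $h$. We obtain a smooth map $v_0$ on $M$, harmonic near $E$, with $\rho(v_0,h)\le W$.

**Step 3: enlarging the set of harmonicity.**

*Claim. Let $E\subset F\subset F'$ be closed sets such that $F$ has no holes and $F'\setminus E$ is relatively compact. Let $v$ be smooth on $M$ and harmonic near $F$. For every $\delta>0$ there is a smooth map $v'$ on $M$, harmonic near $F'$, with $\rho(v',v)\le\delta W$ on $F$.*

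Let $v$ be harmonic on the open set $U_1\supset F$. The set $F'\setminus U_1$ is compact, and we may assume it is nonempty. It meets finitely many components of $M\setminus F$. None of them is contained in $F'$, since none is relatively compact. We can therefore choose a smoothly bounded open set $A$ with
$$F'\setminus U_1\subset A\Subset M\setminus F,$$
each of whose finitely many components contains a closed ball disjoint from $F'$. Let $Z$ be the union of the interiors of these balls. Choose an open set $Q\Subset M$ containing $\overline A\cup\overline{F'\setminus E}$, and put
$$U=\big((U_1\cup A)\cap(U_0\cup Q)\big)\setminus\overline Z .$$
This is a neighbourhood of $F'$.

Apply Proposition 3 in each component of $A$. We obtain a map $\hat v$, equal to $v$ outside a compact subset of $A$, with $\int_{A\setminus Z}|\tau(\hat v)|$ as small as we wish. On $U$, the function $f=|\tau(\hat v)|$ vanishes off $K_1=\overline A\setminus Z$. Put $K_2=(F\cap\overline Q)\cup\partial Q$. This compact set is disjoint from $\overline A$.

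For a smoothly bounded $\Omega\Subset U$, solve $-LP_\Omega=f$ with zero boundary values. Apply Lemma 6 with a ball $B\subset Z$. It shows that $\hat v$ can be fixed so that $P_\Omega\le\delta W$ on $K_2\cap\Omega$ for every $\Omega$. It also shows that the $P_\Omega$ are then uniformly bounded.

On $\Omega\setminus\overline Q\subset U_0$ we have $LP_\Omega=0\ge LW$, and $P_\Omega\le\delta W$ on the boundary of this set. Hence $P_\Omega\le\delta W$ there too. Altogether, $P_\Omega\le\delta W$ on $F\cap\Omega$.

The harmonic map $u_\Omega$ with boundary values $\hat v$ satisfies $\rho(u_\Omega,\hat v)\le P_\Omega$. As $\Omega$ exhausts $U$, a subsequence converges to a harmonic map on $U$. On $F$ this limit is within $\delta W$ of $\hat v=v$. Gluing it to $v$, with a cutoff equal to $1$ near $F'$, proves the claim.

**Step 4: the limit.** Take a compact exhaustion $\emptyset=C_0\subset C_1\subset\cdots$ of $M$. Let $F_j$ be the union of $E\cup C_j$ with its holes. These sets are closed and increasing, and they have no holes. Moreover $F_0=E$, and each $F_j\setminus E$ is relatively compact.

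The claim gives maps $v_j$, harmonic near $F_j$, with
$$\rho(v_j,v_{j-1})\le2^{-j}\varepsilon W\quad\text{on }F_{j-1}.$$
They converge locally uniformly on $M$. By Lemma 4 the limit $u$ is smooth and harmonic. It satisfies $\rho(u,h)\le(1+\varepsilon)W$ on $E$. ∎

## 4. Proof of Proposition 3 for $m\ge3$

This case covers all non-Kähler Hermitian manifolds. Shrinking $Z$, we may assume here and in Section 5 that $Z$ is a small ball with $\overline Z\subset A$.

**Lemma 8.** *Let $p\in M$ and $\varepsilon>0$. For every sufficiently small $\delta$ there are $r\in(0,\delta)$ and a smooth map $v_\delta$, equal to $v$ outside a compact subset of $B_\delta(p)$, such that $v_\delta(B_r(p))$ lies in a geodesic through $v(p)$ and*
$$\int_{B_\delta(p)\setminus B_r(p)}|\tau(v_\delta)|\le\varepsilon\operatorname{vol}B_\delta(p).$$

*Proof.* Use normal coordinates at $p$ and global normal coordinates on $X$ at $v(p)$. Then $v(0)=0$ and $\Gamma(0)=0$. Put $a=Lv(0)\in\mathbb R^n$.

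Fix $\kappa\in(0,1)$. Choose a radial $\beta\in C_c^\infty(B_1)$ with $0\le\beta\le1$ and $\int_{B_1}(1-\beta)<\kappa$. Let $\Phi$ be the radial function on $\mathbb R^m\setminus\{0\}$ that vanishes for $|x|\ge1$ and satisfies
$$\Phi'(R)=R^{1-m}\int_R^1\beta(t)t^{m-1}dt\qquad(0<R<1).$$
It vanishes near $|x|=1$, and its Euclidean Laplacian is $-\beta$. The function $\phi(x)=\delta^2\Phi(x/\delta)$ satisfies
$$|D^k\phi|\le C\delta^m|x|^{2-m-k}\qquad(k=0,1,2).$$

Let $\chi$ be smooth, equal to $0$ on $B_1$ and to $1$ off $B_2$. Define
$$r=\kappa\,\delta^{m/(m-1)},\qquad v_\delta(x)=\chi(x/r)\,v(x)+\chi(2x/r)\,\phi(x)\,a .$$
For small $\delta$ this map equals $v$ near $\partial B_\delta$. On $B_r$ it takes values in $\mathbb Ra$, which lies in a geodesic.

In what follows, all constants are independent of $\delta$, and only $C_\kappa$ depends on $\kappa$. On $r\le|x|\le\delta$ we have three estimates.

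* Since $\delta^mr^{1-m}=\kappa^{1-m}$, we have $|Dv_\delta|\le C_\kappa$ and $|v_\delta|\le C_\kappa\delta$. So the Christoffel term of $\tau(v_\delta)$ is at most $C_\kappa\delta$.
* $L(\chi(x/r)v)$ equals $a+O(\delta)$ for $|x|\ge2r$, and is $O(1/r)$ for $|x|\le2r$.
* $L\phi=-\beta(x/\delta)+O(\delta^m|x|^{1-m})$.

Integrating, we find
$$\int_{B_\delta\setminus B_r}|\tau(v_\delta)|\le C\kappa\delta^m+Cr^{m-1}+C_\kappa\delta^{m+1}\le(C\kappa+C_\kappa\delta)\,\delta^m .$$
Choose first $\kappa$ and then $\delta$ small. ∎

**Concentrating the tension.** By Vitali's theorem, finitely many disjoint closed balls as in Lemma 8, contained in $A\setminus\overline Z$, cover that set up to arbitrarily small volume. Perform the modification in each. We obtain a smooth map $v_1$ and balls $B_1,\dots,B_k$ (the inner balls of the lemma) with disjoint closures, such that
$$\int_{A\setminus(Z\cup\bigcup B_i)}|\tau(v_1)|<\varepsilon/3 .$$
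In suitable normal coordinates on $X$, depending on $i$, the set $v_1(B_i)$ lies in a line $\mathbb R\nu_i$ with $|\nu_i|=1$.

**Building corridors.** Join the centre of $B_i$ to a point of $Z$ by a smooth embedded arc $I_i\subset A$ that leaves $\overline B_i$ radially and afterwards avoids all the $\overline B_j$. This is possible because $A\setminus\bigcup\overline B_j$ is connected. Since $m\ge3$, the arcs can be taken disjoint.

The sets $\overline B_i\cup I_i$ are disjoint and contractible. So the trivialization of the bundle over $B_i$ extends to a neighbourhood $U_i\subset A$ of $\overline B_i\cup I_i$, and we may take the $U_i$ disjoint. On $U_i$ we regard $v_1$ as $\mathbb R^n$-valued, using the coordinates above.

There are functions $\lambda\in C_c^\infty(U_i)$, with $0\le\lambda\le1$ and $\lambda=1$ near $I_i$, for which
$$\int_{\operatorname{supp}\lambda}\big(1+|L\lambda|+|\nabla\lambda|^2\big)\tag{4}$$
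is arbitrarily small. To see this, take Fermi coordinates $(t,z)\in\mathbb R\times\mathbb R^{m-1}$ along a slightly longer arc. In them,
$$L\log|z|=(m-3)|z|^{-2}+O(|z|^{-1}).$$
For small $b>0$ put $\lambda=\alpha(t)\,\omega(\log|z|/\log b)$. Here $\alpha$ is a fixed cutoff equal to $1$ near the parameter interval of $I_i$, and $\omega$ is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. The integrand in (4) is uniformly bounded for $|z|\le b^2$. For $b^2\le|z|\le b$ it is at most
$$C\Big(|z|^{-1}+\big(m-3+|\log b|^{-2}\big)|z|^{-2}\Big).$$
So (4) is $O(1/|\log b|)$ for $m=3$, and $O(b)$ for $m\ge4$.

Replace $v_1$ by $v_2=(1-\lambda)v_1$ in each $U_i$. On $\operatorname{supp}\lambda$ we have $|\tau(v_2)|\le C(1+|L\lambda|+|\nabla\lambda|^2)$, with $C$ independent of $\lambda$. We can therefore arrange
$$\int_{A\setminus(Z\cup\bigcup B_i)}|\tau(v_2)|<2\varepsilon/3 .$$

**Removing the tension.** Let $O_i$ be the union of $B_i$ and a connected open neighbourhood of $I_i$ on which $\lambda=1$. It is connected and meets $Z$. On $O_i$ we have $v_2=\psi_i\nu_i$ for a smooth real function $\psi_i$.

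Since $t\mapsto t\nu_i$ is a complete unit speed geodesic, $|\tau(\psi\nu_i)|=|L\psi|$ for every function $\psi$, however large. Lemma 7 lets us change $\psi_i$ on a compact subset of $O_i$ so that the tension has integral less than $\varepsilon/(3k)$ over $O_i\setminus Z$. The resulting map is $v'$. ∎

## 5. Proof of Proposition 3 for $m=2$

On a surface, arcs have positive capacity, so (4) cannot be made small. Instead we make the map constant on many thin discs that reach $Z$. This creates a jump of the normal derivative along their boundaries. We absorb the jump by oscillating rapidly along geodesics of $X$.

### 5.1. Regular geodesics

For a unit vector $\nu\in T_yX$, let $\gamma$ be its geodesic and $T_w$ the parallel transport from $y$ to $\gamma(w)$. For $\xi\in T_yX$ define
$$S_\nu(w)\xi=-T_w^{-1}R(T_w\xi,\dot\gamma)\dot\gamma,\qquad \Psi_\nu(w,\xi)=\exp_{\gamma(w)}T_w\xi .$$
The operators $S_\nu(w)$ are symmetric and nonnegative. Put
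$$\mathcal Y_\nu=\nu^\perp\cap\bigcap_w\ker S_\nu(w),\qquad \mathcal N_\nu=(\mathcal Y_\nu\oplus\mathbb R\nu)^\perp .$$
The $S_\nu(w)$ vanish on $\mathcal Y_\nu\oplus\mathbb R\nu$. They preserve $\mathcal N_\nu$ and have no common kernel there.

For large $l$, the space $\mathcal Y_\nu$ is the kernel of $\int_{-l}^lS_\nu(w)\,dw$ on $\nu^\perp$. Hence $\dim\mathcal Y_\nu$ is upper semicontinuous on the unit tangent bundle. Call $\nu$ *regular* if this dimension is constant near $\nu$. Regular vectors form an open dense set.

Call $y\in X$ *good* if it is the base point of a regular vector. Good points are dense. At a good point, $T_yX$ has a basis of regular vectors.

The next lemma is familiar from rank rigidity theory; compare [BBE].

**Lemma 9.** *If $\nu$ is regular, there is a ball $\mathcal B\subset\mathcal Y_\nu$ about $0$ such that $Y=\exp_y\mathcal B$ is totally geodesic. Moreover, there is a totally geodesic isometric embedding $\Pi:Y\times\mathbb R\to X$ with*
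$$\Psi_\nu(w,\eta+\alpha\nu)=\Pi(\exp_y\eta,\,w+\alpha)\qquad(\eta\in\mathcal B,\ w,\alpha\in\mathbb R).$$

*Proof.* The union of the geodesics at bounded distance from $\gamma$ is convex. It splits isometrically as $Y'\times\mathbb R$, with $Y'$ convex and $y\in Y'$ [BrH, II.2.14]. The slice $Y'$ is a level set, within this union, of the Busemann function of $\gamma$. Each segment in $Y'$ issuing from $y$ spans a flat strip with $\gamma$. Hence $Y'\subset\exp_y\mathcal Y_\nu$.

For $\nu'$ near $\nu$, regularity and a dimension count show that $\mathcal Y_{\nu'}$ is the kernel of $\int_{-l}^lS_{\nu'}$ on $\nu'^\perp$, with one fixed $l$. These spaces therefore form a smooth bundle. Lift it horizontally to a distribution on the unit tangent bundle.

Let $\nu(s)$ be a curve tangent to this distribution with $\nu(0)=\nu$, and let $c(s)$ be its base curve. The variation fields of the geodesics determined by $\nu(s)$ are parallel. So these geodesics stay at bounded distance from $\gamma$. Since $c'(s)\perp\nu(s)$, the Busemann function is constant along $c$. Thus $c$ lies in $Y'$.

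Flowing from $\nu$ along linear combinations of a local frame of the distribution, and projecting to $X$, gives a smooth map from a neighbourhood of $0\in\mathcal Y_\nu$ into $Y'\subset\exp_y\mathcal Y_\nu$. Its differential at $0$ is the identity. By the inverse function theorem, $Y'$ contains some $Y=\exp_y\mathcal B$.

This $Y$ is the intersection of $Y'$ with a ball of $X$. It is a convex submanifold, hence totally geodesic. The restriction $\Pi$ of the splitting to $Y\times\mathbb R$ preserves distances, so it is a smooth totally geodesic isometric embedding. It commutes with exponential maps and parallel transport, which gives the formula. ∎

We also need the tension of $\Psi(w,\xi)$, where $\Psi=\Psi_\nu$ and $w,\xi$ are functions on $M$. Along $\xi=0$, the Hessian $\nabla d\Psi$ vanishes and the partial differential $\Psi_\xi$ is an isometry. Commuting derivatives at $\xi=0$ gives $\nabla_\xi\nabla_w\Psi_w=R(\Psi_\xi,\dot\gamma)\dot\gamma$. Therefore
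$$\nabla_w\Psi_w=-\Psi_\xi S_\nu(w)\xi+O(|\xi|^2).$$
For bounded $w$ and sufficiently small $\xi$, the chain rule now yields
$$
\begin{aligned}
|\tau(\Psi(w,\xi))|\le{}&2|Lw|+2\big|L\xi-|\nabla w|^2S_\nu(w)\xi\big|\\
&+C\big(|\xi|^2|\nabla w|^2+|\xi||\nabla w||\nabla\xi|+|\xi||\nabla\xi|^2\big).
\end{aligned}\tag{5}
$$
The constant $C$ and the required smallness depend on the bound for $w$.

### 5.2. A linear problem in the plane

**Lemma 10.** *For each unit vector $\nu$ and each $\kappa>0$ there is a smooth $\Theta:\mathbb C\to\operatorname{End}\mathcal N_\nu$ such that $\Xi(z)=\Theta(z)-\log|z|\cdot\mathrm{Id}$ vanishes for large $|z|$ and*
$$\int_{\mathbb C\setminus\{0\}}\|\mathcal J\Xi\|<\kappa,\qquad\text{where }\ \mathcal J=\Delta_{\mathbb C}-S_\nu(\operatorname{Re}z).$$

*Proof.* Let $f\in L^\infty(\mathbb C,\mathcal N_\nu)$ annihilate $\mathcal JC_c^\infty$. Then $f$ is smooth, $\mathcal Jf=0$, and
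$$\tfrac12\Delta_{\mathbb C}|f|^2=|\nabla f|^2+\langle S_\nu f,f\rangle\ge0 .$$
A bounded subharmonic function on $\mathbb C$ is constant. So $f$ is a constant in the common kernel of the $S_\nu(w)$, and $f=0$. Hence $\mathcal JC_c^\infty$ is dense in $L^1(\mathbb C,\mathcal N_\nu)$.

Let $\chi\in C_c^\infty(\mathbb C)$ equal $1$ near $0$, and put $\Xi_0=-\chi\log|z|\cdot\mathrm{Id}$. Then $\mathcal J\Xi_0$, computed on $\mathbb C\setminus\{0\}$, is integrable. Apply the density statement to each column and add the resulting test functions to $\Xi_0$. ∎

### 5.3. Absorbing a jump of the normal derivative

**Lemma 11.** *Let $D=\{|\zeta|\le1\}$ in a conformal coordinate $\zeta$ on a larger disc $D^+\Subset M$, and suppose $\partial D\cap Z\ne\emptyset$. Let $v:D^+\to X$ be continuous and equal to a good point $y$ on $D$. Suppose that $v$ is harmonic on $D^+\setminus D$ and smooth there up to $\partial D$. Then for every $\varepsilon>0$ there is a smooth $v':D^+\to X$, equal to $v$ outside a compact set, with $\int_{D^+\setminus Z}|\tau(v')|<\varepsilon$.*

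*Proof.* Near $\partial D$ write $\zeta=e^{-t+is}$, so that $D$ corresponds to $t\ge0$. Multiply $L$ and $\tau$ by the conformal factor and use the measure $ds\,dt$. This does not change $|\tau|\,d\mathrm{vol}$. Now $L$ is $\partial_s^2+\partial_t^2$ plus a smooth vector field.

Write $v=\exp_y\xi_0$. Then $\xi_0=0$ for $t\ge0$, and
$$\xi_0=t\,a(s)+t^2q(s,t)\qquad(t\le0),$$
with $a$ and $q$ smooth. Extend $q$ smoothly across $t=0$.

Fix $\kappa>0$, let $\Lambda$ be a large integer, and put $\ell=\Lambda^{-3/4}$. The constants in $O(\cdot)$ may depend on $\kappa$ but not on $\Lambda$.

*Step 1: splitting the jump among $n$ circles.* Choose a basis $\nu_1,\dots,\nu_n$ of $T_yX$ consisting of regular vectors, and write $\mathcal Y_j=\mathcal Y_{\nu_j}$. Since $\mathcal Y_j\perp\nu_j$, we have $\bigcap_j\mathcal Y_j=0$. For $a\in T_yX$ consider
$$\tfrac12\sum_{j=1}^{n-1}|x_{j+1}-x_j|^2+\langle a,x_1\rangle\qquad\text{on }\mathcal Y_1\times\dots\times\mathcal Y_n .$$
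The quadratic part is positive definite. So there is a unique minimizer $(x_j)$, and it depends linearly on $a$.

Let $H_a:\mathbb R\to T_yX$ be the continuous piecewise affine function with breaks only at $1,\dots,n$, with $H_a(j)=x_j$, slope $a$ on $(-\infty,1)$, and slope $0$ on $(n,\infty)$. The Euler–Lagrange equations give
$$H_a(j)\in\mathcal Y_j,\qquad H_a'(j+)-H_a'(j-)\perp\mathcal Y_j.\tag{6}$$

Let $\beta(t)$ be a fixed cutoff with small support, equal to $1$ near $0$. Let $\omega$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\frac12,\infty)$. Define
$$\xi_1=(1-\beta)\xi_0+\beta\big[\ell H_{a(s)}(t/\ell)+\omega(t/\ell)\,t^2q\big].$$
This is smooth off the circles $t=j\ell$, $1\le j\le n$.

Outside the strip $\{0\le t\le(n+1)\ell\}$, the difference $\xi_1-\xi_0$ is $O(\ell)$ in $C^2$. So $\exp_y\xi_1$ has tension $O(\ell)$ there. Inside the strip, $\xi_1=O(\ell)$, and off the circles its first and second derivatives are $O(1)$. Thus, off the circles, the tension of $\exp_y\xi_1$ has integral $O(\ell)$.

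*Step 2: inserting oscillations.* Fix $j$ and write $\nu=\nu_j$ and $\vartheta=|t-j\ell|$. We work in the band $\{\vartheta<\ell/2\}$; these bands are disjoint for different $j$. By (6), on the two sides $\pm(t-j\ell)\ge0$,
$$\xi_1=\eta+\vartheta\,\big(\alpha_\pm(s)\nu+c_\pm(s)\big).$$
Here $\eta$ takes values in $\mathcal Y_\nu$ and is smooth across the circle. It is $O(\ell)$ and is bounded in $C^2$. The smooth functions $\alpha_\pm$ (real) and $c_\pm$ (with values in $\mathcal N_\nu$) depend on neither $\Lambda$ nor $\kappa$.

Take $\Theta$ and $\Xi$ from Lemma 10, and choose $K$ so that $\Xi(z)=0$ for $|z|\ge K/3$. On each side write $L=\partial_s^2+\partial_\vartheta^2+b_1\partial_s+b_2\partial_\vartheta$, and set
$$z=Ke^{\Lambda(-\vartheta+is)},\qquad \mu_\pm(s)=\tfrac12(ib_1-b_2)\big|_{\vartheta=0}.$$
Let $\chi=\chi_0(\vartheta/\ell)$, where $\chi_0$ is smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac13,\infty)$. Define
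$$w=\chi\operatorname{Re}\big[z(1+\vartheta\mu_\pm)\big],\qquad \xi=\xi_1+\chi\,\Lambda^{-1}\big(\Theta(z)-\log K\big)c_\pm .$$
In the band, replace $\exp_y\xi_1$ by $u=\Psi_\nu(w,\xi)$. The two maps agree where $\chi=0$.

*Step 3: estimating the tension for $\vartheta>0$.* We have
$$w=O(1),\qquad\nabla w=O(\Lambda),\qquad\xi=O(\ell),\qquad\nabla\xi=O(1).$$
So (5) applies for large $\Lambda$, and its last line is $O(\ell^2\Lambda^2)=O(\Lambda^{1/2})$.

Suppose first that $\vartheta\ge\ell/4$. Since $\Lambda\ell=\Lambda^{1/4}$, the function $z$ and its first two derivatives decay faster than any power of $\Lambda$. The same holds for $w$. Also $L\xi=O(1+\Lambda^{-1}\ell^{-2})$. Hence $\tau(u)=O(\Lambda^{1/2})$.

Now let $0<\vartheta\le\ell/4$. Since $\log|z|=\log K-\Lambda\vartheta$, we have
$$\xi=\eta+\vartheta\alpha_\pm\nu+\Lambda^{-1}\Xi(z)c_\pm.\tag{7}$$
For $p=1+\vartheta\mu_\pm$, direct computation gives
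$$L(zp)=z\big[\Lambda(ib_1-b_2)p+2i\Lambda p_s-2\Lambda p_\vartheta+Lp\big].$$
By the choice of $\mu_\pm$, the bracket is $O(1+\Lambda\vartheta)$. Since $|z|(1+\Lambda\vartheta)\le K$, we obtain $Lw=O(1)$.

The same bound shows that $w-\operatorname{Re}z$ is $O(\Lambda^{-1})$ and has gradient $O(1)$. Therefore
$$|\nabla w|^2S_\nu(w)=\Lambda^2|z|^2S_\nu(\operatorname{Re}z)+O(\Lambda).$$

The map $(s,\vartheta)\mapsto z$ is conformal with factor $\Lambda|z|$. Moreover $|z|\,\|D\Xi(z)\|$ is bounded and $\Lambda^{-1}\Xi(z)=O(\ell)$. So (7) gives
$$L\xi=\Lambda|z|^2(\Delta_{\mathbb C}\Xi)(z)c_\pm+O(1).$$
Since $S_\nu$ annihilates $\eta$ and $\nu$, inequality (5) becomes
$$|\tau(u)|\le2\Lambda|z|^2\,\|\mathcal J\Xi(z)\|\,|c_\pm|+O(\Lambda^{1/2}).$$

On each side, $(s,\vartheta)\mapsto z$ is $\Lambda$-to-one with Jacobian $\Lambda^2|z|^2$. The first term thus has integral at most $2\kappa\max|c_\pm|$. The band has area $O(\ell)$, so
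$$\int_{0<\vartheta<\ell/2}|\tau(u)|\le2\kappa\big(\max|c_+|+\max|c_-|\big)+O(\Lambda^{-1/4}).\tag{8}$$

*Step 4: removing the remaining jump.* The annulus $O_j=\{\vartheta<1/\Lambda\}$ is connected. For large $\Lambda$ it meets $Z$, because $\partial D$ does. On $O_j$ we have $\Xi(z)=0$. By (7) and Lemma 9,
$$u=\Pi(\exp_y\eta,\psi),\qquad\psi=w+\vartheta\alpha_\pm .$$
For every smooth real function $\tilde\psi$,
$$\big|\tau\big(\Pi(\exp_y\eta,\tilde\psi)\big)\big|\le|\tau(\exp_y\eta)|+|L\tilde\psi|=O(1)+|L\tilde\psi|,$$
and the $O(1)$ term does not depend on $\tilde\psi$.

First change $\psi$ on $\{\vartheta\le1/(2\Lambda)\}$, in any way, to make it smooth. Then use Lemma 7 to change it on a compact subset of $O_j$ to a function $\tilde\psi$ with $\int_{O_j\setminus Z}|L\tilde\psi|<\kappa$.

Doing this for every $j$ produces a smooth map $v'$. By Step 1 and (8),
$$\int_{D^+\setminus Z}|\tau(v')|\le C\kappa+O(\Lambda^{-1/4}),$$
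where $C$ is independent of $\kappa$ and $\Lambda$. Choose $\kappa$ small and then $\Lambda$ large. ∎

### 5.4. Completion of the proof

Let $t$ now denote the distance to $\partial A$ in $\overline A$. Take $\delta$ so small that $\{t\le2\delta\}$ is a smooth collar disjoint from $\overline Z$. Put $\Sigma=\{t=\delta\}$.

**Thin discs.** There is a smooth embedding $\iota:\Sigma\times[0,1]\to\{t\ge\delta\}$ that agrees with the normal exponential map near $\Sigma\times\{0\}$, and for which every arc $I_p=\iota(\{p\}\times[0,1])$ meets $Z$.

To construct it, start with normal collars of the components of $\Sigma$. Stretch them along disjoint arcs in the connected surface $\{t\ge\delta\}$ until each meets $Z$. Each annulus $S^1\times[0,1]$ then contains a small rectangle $J_1\times J_2$ that is mapped into $Z$. Precompose with a full twist supported in $S^1\times J_2$.

For each integer $k\ge1$, choose a finite $1/k$-dense set $\{p_i\}\subset\Sigma$. Take disjoint simply connected tubular neighbourhoods of the arcs $I_{p_i}$, of width less than $1/k$, none of which contains $Z$. Uniformize each neighbourhood and choose in it a round closed disc $D_i\supset I_{p_i}$. Since $Z$ is connected, $\partial D_i$ meets $Z$.

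Trivialize the bundle over these neighbourhoods, and choose good points $y_i$ within distance $1/k$ of $v(p_i)$. Since $\iota$ is a fixed embedding,
$$\rho(y_i,v(x))\le C_1\big(\operatorname{dist}(x,\Sigma)+1/k\big)\qquad(x\in D_i),\tag{9}$$
with $C_1$ independent of $i$ and $k$.

By Lemma 5 there is a continuous map $u_k$ on $\overline A$ that equals $y_i$ on $D_i$, equals $v$ on $\partial A$, and is harmonic and smooth up to the boundary on $A\setminus\bigcup D_i$. Put $\rho_k=\rho(u_k,v)$. By (9) and comparison with a fixed supersolution on $A$, the functions $\rho_k$ are bounded independently of $k$.

**Convergence on $\Sigma$.** Take geodesic polar coordinates $(R,\theta)$ at $p_i$, with $|\theta|\le\pi$, such that the initial segment of $I_{p_i}$ is $\theta=\pm\pi$. Put
$$b=R^{1/4}\cos(\theta/3)\ \ge\ \tfrac12R^{1/4}.$$
Its Euclidean Laplacian is $(\frac1{16}-\frac19)R^{-7/4}\cos(\theta/3)$, and the remaining terms of $Lb$ are $O(R^{-3/4})$. So $Lb\le-1$ off the slit for $R<R_0$, with $R_0$ independent of $i$ and $k$.

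Since $\operatorname{dist}(\cdot,\Sigma)\le R$, estimate (9) and the uniform bound on $\rho_k$ give
$$\rho_k\le C_2(b+1/k)$$
on $\{R=R_0\}$ and on $\{R\le R_0\}\cap\bigcup_jD_j$. Taking $C_2\ge\sup_A|\tau(v)|$, comparison extends this inequality to all of $\{R\le R_0\}$. Every point of $\Sigma$ is within $1/k$ of some $p_i$. Therefore $\max_\Sigma\rho_k=O(k^{-1/4})$.

**Gluing in the collar.** Fix $k$ so large that the $D_i$ lie in $\{t>9\delta/10\}$, and that $\rho_k\le\delta^2$ on $\Sigma$ and on $\{t\le\delta\}\cap\bigcup D_i$. From here on, constants are independent of $\delta$.

For small $\delta$ we have $L(t(\delta-t))\le-1$ on $\{t\le\delta\}$. Comparison with $\delta^2+Ct(\delta-t)$ gives $\rho_k\le C\delta^2$ there. Lemma 4, on discs of radius $\delta/10$, gives $|du_k|\le C$ on $\{\delta/5\le t\le4\delta/5\}$.

Write $u_k=\exp_v\xi$. On this last set $|\xi|\le C\delta^2$ and $|\nabla\xi|\le C$, so the equation gives $|\Delta\xi|\le C$. The interior gradient estimate for Poisson's equation, at scale $\delta$, now gives $|\nabla\xi|\le C\delta$ on $\{\delta/3\le t\le2\delta/3\}$.

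Let $\chi$ be a cutoff equal to $0$ for $t\le\delta/3$ and to $1$ for $t\ge2\delta/3$, with $|\nabla^j\chi|\le C\delta^{-j}$ for $j=1,2$. The map $v_1=\exp_v(\chi\xi)$ equals $v$ near $\partial A$ and equals $u_k$ for $t\ge2\delta/3$. On $\{t\le2\delta/3\}$ its tension is bounded by $C$. Hence
$$\int_{A\setminus\bigcup D_i}|\tau(v_1)|\le C\delta .$$

Choose $\delta$ with $C\delta<\varepsilon/2$. Finally, apply Lemma 11 to $v_1$ in disjoint, slightly larger discs $D_i^+\subset\{t>2\delta/3\}$, with errors adding up to less than $\varepsilon/2$. This proves Proposition 3 for $m=2$ and completes the proof of Theorem 1. ∎
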